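\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{Non-convex strata in the pants graphs of punctured spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the convexity conjecture of Aramayona, Parlier and Shackleton fails in genus zero, and that it fails on all but finitely many surfaces. Specifically, if a multicurve on a punctured sphere has two large complementary components, then the inclusion of its stratum into the pants graph shortens arbitrarily long distances by a definite factor. On every large surface of positive genus, the stratum of a nonseparating curve is not isometrically embedded.
\end{abstract}

\section{Introduction}

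Let $S$ be a connected orientable surface of finite type, and let $d$ be the distance in its pants graph $\PP(S)$. The pants decompositions containing a multicurve $Q$ span a subgraph $\PP_Q(S)$, the \textbf{stratum} of $Q$. We write $d_Q$ for its own path metric.

Aramayona \cite{Ar} proved that, apart from low-complexity cases, every copy of one pants graph inside another is a stratum. Maungchang \cite{Mau} showed that for punctured spheres a finite subgraph already determines the copy, and this was extended to other surfaces in \cite{HLM}. These theorems do not say how the copies sit metrically. Aramayona, Parlier and Shackleton \cite{APS} conjectured that every stratum is \textbf{totally geodesic}, that is, contains all geodesics between its vertices.

The pants graph is a coarse model for the Weil--Petersson metric \cite{Br}, whose strata have this property \cite{Wol}, as do the strata of flip graphs \cite{DP}. The conjecture holds for Farey graphs \cite{APS}, a fact used in \cite{Mau}, and for their products \cite{APS2,TZ}. For punctured spheres, Aramayona, Lecuire, Parlier and Shackleton \cite{ALPS} used forgetful maps to prove convexity in the diagonal pants graph, where disjoint moves may be made simultaneously. For the pants graph itself we prove the following.

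\begin{thm}\label{T:sphere}
There are constants $N$ and $\varepsilon>0$ with the following property. Let $Q$ be a multicurve on a punctured sphere $S$ such that two components of $S-Q$ have complexity at least $N$. Then there are pairs $P,P'\in\PP_Q(S)$, with $d_Q(P,P')$ arbitrarily large, such that
\[
d(P,P')\le(1-\varepsilon)\,d_Q(P,P').
\]
\end{thm}

\begin{thm}\label{T:general}
There is a constant $N$ with the following property. Let $Q$ be a multicurve on a surface $S$ of any genus. Suppose that the components of $S-Q$ on the two sides of some curve of $Q$, which may coincide, have complexity at least $N$. Then $\PP_Q(S)$ is not isometrically embedded in $\PP(S)$.
\end{thm}

Two components are needed in Theorem~\ref{T:sphere}; see Proposition~\ref{P:one}. Thus the conjecture, and its restriction to connected subsurfaces, are decided for all but finitely many $S$.

\begin{cor}\label{C:all}
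If the complexity of $S$ is large enough, then some stratum of $\PP(S)$ is not totally geodesic. The strata whose multicurve has only one non-pants complementary component are all totally geodesic if and only if $S$ has genus zero.
\end{cor}

The closest earlier result concerns trees. Li, Tromp and Zhang \cite{LTZ} found two labelled trees with a common edge that no shortest sequence of nearest neighbour interchanges preserves. They pair the leaves on the two sides of the edge and sort both sides at once. We borrow the pairing, and also the counting method of Sleator, Tarjan and Thurston \cite{STT}. Their shortcut does not lift to the pants graph, because braiding the pairs links the two sides together.

The main difficulty is therefore to find a geodesic on one side that regroups certain punctures very often while braiding them very rarely. Punctures from the other side can then be attached to these and carried along. It must be a true geodesic, since the saving is tiny compared with its length. We do not find it explicitly. Instead we build a path out of long rows of punctures, and prove a lower bound that matches its length up to an error independent of the length of the rows. Every geodesic must then resemble this path closely enough for our purpose.

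We have not estimated $N$ or $\varepsilon$. The method does not decide the case of a sphere with one large complementary component and several small ones.

{\bf Outline of the paper.} Section~\ref{S:back} gives definitions and turns distances into lengths of tours. In Section~\ref{S:con} we construct a sequence of curves and study its shortest tours. Theorem~\ref{T:sphere} is proved in Section~\ref{S:sphere}, and the remaining statements in Section~\ref{S:gen}.

\section{Background and definitions}\label{S:back}

Boundary components are treated as punctures, and both are called \textbf{holes}. A \textbf{curve} is an isotopy class of essential, non-peripheral simple closed curves. A \textbf{multicurve} is a set of disjoint curves, and a maximal one is a \textbf{pants decomposition}. On a surface of genus $g$ with $h$ holes it has $3g+h-3$ curves, a number called the \textbf{complexity}. The edges of $\PP(S)$ are the \textbf{moves}, which replace one curve by another meeting it twice in a four-holed sphere or once in a one-holed torus. The stratum $\PP_Q(S)$ is the Cartesian product of the pants graphs of the components of $S-Q$, so $d_Q$ is the sum of their distances.

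The curve \textbf{around} an arc between punctures is the boundary of a regular neighbourhood of the arc.

On a sphere, a pants decomposition has a trivalent \textbf{dual tree} whose leaves are the punctures. The four-holed sphere of a move divides the punctures into four \textbf{parts}, and the move changes the way the parts are paired. For a set $X$ of at least three punctures, let $S_X$ be the sphere obtained by filling in all the others. Discarding trivial and repeated curves gives the \textbf{forgetful map} $\pi_X:\PP(S)\to\PP(S_X)$. A move is \textbf{visible} to $X$ if each of its parts meets $X$.

The map $\pi_X$ sends visible moves to moves. It collapses the others, because their four-holed spheres lose a hole. If $Y$ is a connected essential subsurface and $X$ has one puncture in each hole of $Y$, then $\PP(S_X)=\PP(Y)$, and $\pi_X$ sends a decomposition containing $\partial Y$ to its restriction to $Y$. The next observation is the forgetful-map argument of \cite{ALPS}.

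\begin{prop}\label{P:one}
If $S$ is a sphere and $S-Q$ has only one non-pants component $Y$, then $\PP_Q(S)$ is totally geodesic.
\end{prop}
\begin{proof}
With $X$ as above, $\pi_X$ retracts $\PP(S)$ onto $\PP_Q(S)\cong\PP(Y)$. Each curve of $Q$ has at most one point of $X$ on one of its sides, so a move removing it is invisible. Hence the retraction strictly shortens any path that leaves the stratum.
\end{proof}

Let $\mathbf a=(a_1,\dots,a_k)$ be a sequence of curves. A \textbf{tour} of $\mathbf a$ based at $P$ is a closed path $P=P_0,\dots,P_\ell=P$ together with times $t_1\le\dots\le t_k$, the \textbf{visits}, such that $a_i\in P_{t_i}$. Let $\tau(P,\mathbf a)$ be the least length of a tour. We write $T_a$ for the Dehn twist about $a$.

\begin{lem}\label{L:twist}
For every $f=T_{a_1}^{N_1}\cdots T_{a_k}^{N_k}$ we have $d(P,fP)\le\tau(P,\mathbf a)$. If consecutive terms of $\mathbf a$ are equal or intersect, then equality holds for some choice of exponents.
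\end{lem}
\begin{proof}
Let $f_i$ be the product of the first $i$ factors. Given a tour, apply $f_i$ to the portion between the $i$th visit and the next. Since $T_{a_i}$ fixes $P_{t_i}$, the portions join into a path from $P$ to $fP$.

For equality, we may delete consecutive repetitions. We may also assume that $a_k\in P$, appending a curve of $P$ that meets the last term if necessary. Take $N_k=0$ and put $b_i=f_{i-1}(a_i)$, so that $b_k\in fP$.

We use the annular distance $d_b$ of Masur and Minsky \cite[Section 2]{MM}. It is defined on curves that intersect $b$ and satisfies the triangle inequality. It is uniformly bounded on pairs of curves meeting at most twice, and $d_b(c,T_b^Nc')\to\infty$ as $N\to\infty$. Now
\[
b_{i+1}=T_{b_i}^{N_i}\bigl(f_{i-1}(a_{i+1})\bigr),
\]
and $f_{i-1}(a_{i+1})$ intersects $b_i$. Every decomposition not containing $b_i$ has a curve intersecting it. We can therefore choose $N_1,N_2,\dots$ in turn so that any path of length at most $\tau(P,\mathbf a)$ from $P$ to a decomposition containing $b_{i+1}$ passes through one containing $b_i$.

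A geodesic from $P$ to $fP$ then meets $b_1,\dots,b_k$ in order. Applying the maps $f_i^{-1}$ to its portions gives a tour of the same length.
\end{proof}

The next lemma is an instance of the encoding in \cite{STT}.

\begin{lem}\label{L:count}
Let $Z$ be a sphere with holes $z_0,\dots,z_n$ and one more. Fix $P\in\PP(Z)$, and for $1\le j\le n$ let $b_j$ be a curve enclosing just $z_0$ and $z_j$. The number of sequences $(j_1,\dots,j_k)$ with $\tau(P,(b_{j_1},\dots,b_{j_k}))\le\ell$ is at most $C^{n+k+\ell}$, where $C$ is an absolute constant.
\end{lem}
\begin{proof}
Regard a tour as a series of events in the dual tree. A move consumes the two ends of an edge and creates two new vertices. A visit consumes the vertex next to $z_0$ and creates a copy of it. During its life a vertex determines a fixed partition of the leaves into three sets, so its edges can be numbered canonically. Label each vertex by its fate. Either it is never consumed, or it is consumed by a visit, or it is consumed by a move along a specified edge with a specified one of the two new pairings.

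Events consuming disjoint sets of present vertices commute. We may thus replay the events in any order in which vertices are created before they are consumed. The labels show which events are available: a vertex labelled with a visit, or two adjacent vertices whose labels name their common edge. Choose among the available events by a fixed rule, and list the labels of the vertices as they appear, beginning with the $n$ initial ones.

This list has at most $n+k+2\ell$ entries from a fixed alphabet, and it determines the replay. Each vertex next to $z_0$ is created by the event consuming the previous one, so the visits occur in their original order. The list therefore determines $(j_1,\dots,j_k)$.
\end{proof}

\section{The construction of the sequence $\mathbf a$}\label{S:con}

Fix large integers $n$ and $m$, and an integer $\rho$ with $1\le\rho\le\lceil\log n\rceil$. All constants implied by $O(\cdot)$ are absolute. In particular they do not depend on $m$.

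Place punctures on the equator of a sphere in the order
\[
x_0,\ D_0,\ L_1,\ R_1,\ x_1,\ D_1,\ \dots,\ L_n,\ R_n,\ x_n,\ D_n.
\]
Each $x_i$ is a single puncture, called a \textbf{pin}. Each of $D_i,L_i,R_i$ is a row of $m+1$ punctures, called a \textbf{rod}. The punctures of a rod are numbered $p_0,\dots,p_m$, from left to right in $D_i$ and $L_i$, and from right to left in $R_i$. Call this sphere $\Sigma$. Let $\Sigma^+$ have one further puncture $y$ at the north pole.

For punctures $p,q$ of $\Sigma$, the \textbf{chord} $pq$ is the arc joining them in the northern hemisphere, and $\beta_{pq}$ is the curve around it. A \textbf{round} curve is one that meets the equator twice. It misses every chord whose ends it does not separate.

In $\Sigma^+$, let $a_p$ be the curve around the meridian from $y$ to $p$. Any two of these curves intersect. The \textbf{shadow} of a decomposition of $\Sigma^+$ is its image on forgetting $y$. For $P\in\PP(\Sigma)$, let $P^p$ be the unique decomposition with shadow $P$ that contains $a_p$. The map $P\mapsto P^p$ sends moves to moves.

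A \textbf{configuration} assigns to each rod $K$ a possibly empty interval $J(K)$ of the row above, made of whole rods and pins, that adjoins $K$ at its end $p_0$. The \textbf{blocks} are the pins and the sets $K\cup J(K)$. We require any two blocks to be disjoint unless one lies in the interval $J$ of the other.

The maximal blocks form the \textbf{top cell}, and the maximal blocks in $J(K)$ form the \textbf{cell of $K$}. The \textbf{ports} of a cell are its pins, the ends $p_m$ of the rods defining its other blocks, and, for the cell of $K$, the end $p_0$ of $K$. Each rod thus joins a port of one cell to a port of another, and the cells form a tree. All our cells will have $O(1)$ ports.

The \textbf{natural curves} of $K$ are the round curves $c_i(K)$ enclosing
\[
J(K)\cup\{p_0,\dots,p_i\},\qquad 1\le i\le m-1.
\]
All natural curves of a configuration are disjoint, and none separates two ports of one cell. A \textbf{slide} of $K$ removes from $J(K)$ the maximal block farthest from $K$, or does the reverse.

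Our sequence of curves will consist of curves $a_p$, so we describe it by listing the punctures $p$. It is a concatenation of \textbf{stages}, each beginning where the last one ended. There are three kinds, each with a \textbf{nominal cost}.
\begin{enumerate}
\item A \textbf{hop} goes from one port of a cell to another. Its nominal cost is $0$.
\item A \textbf{pass} lists the punctures of a rod from one end to the other. Its nominal cost is $2m-2$.
\item A \textbf{lap} is a pass followed by a return to its first puncture. Its nominal cost is $3m-3$. It is accompanied by a slide of the rod, which adds a block if the lap starts at $p_0$ and removes one if it starts at $p_m$.
\end{enumerate}

A \textbf{check} of a subtree $\mathcal C$ of cells is a closed walk around it, starting at an end of a rod. In each cell of $\mathcal C$ we hop through the ports in cyclic order. On reaching a rod we pass along it, and we pass straight back if it leads out of $\mathcal C$. A check has $O(|\mathcal C|)$ stages, and it lists once each pin that is a port of $\mathcal C$.

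Consider a binary search tree with keys $1,\dots,n$ and external leaves $0,\dots,n$. Let the key $i$ stand for $L_i\cup R_i$, and the leaf $i$ for $\{x_i\}\cup D_i$. The tree defines a configuration in which $J(L_i)$ and $J(R_i)$ are the left and right subtrees of $i$, and $J(D_i)=\{x_i\}$.

A rotation of the tree takes $O(1)$ slides. For example, let $i$ be the left child of $k$, let $B$ be the right subtree of $i$, and let $C$ be that of $k$. Empty $J(L_k)$ and $J(R_i)$, and then refill them with $B$ and $B\cup L_k\cup R_k\cup C$, respectively. No pin is a port of the cells involved.

Start from a balanced tree. For $1\le j\le n$, the \textbf{episode} for $j$ has four steps.
\begin{enumerate}
\item Rotate the keys $j+1$ (if $j<n$), $j$ and $1$ to the root, in this order. This takes $O(\log n)$ rotations. Bringing a key to the root increases other depths by at most one, so the leaves $0$ and $j$ now have depth at most $3$.
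\item Working from the outside in, empty each interval $J(K)$ that contains $x_0$ or $x_j$. This takes $O(1)$ slides and makes both pins ports of the top cell.
\item Check the top cell $\rho$ times.
\item Undo all the slides in reverse order.
\end{enumerate}
Each slide is made by a lap, followed at once by a check of the two cells joined by its rod. Between these operations we travel through the tree of cells by passes and hops, without listing pins, and we finish in the top cell. Successive rotations of one key are adjacent in the tree. Hence an episode has $O(\log n)$ stages, and it lists pins $O(\rho)$ times.

A \textbf{period} is a check of all cells followed by $n$ episodes. Let $M$ be an even multiple of $n$ and let $\mathbf j\in\{1,\dots,n\}^M$. We define $\mathbf a=\mathbf a(\mathbf j)$ to consist of $M/n$ periods whose episodes are given by $\mathbf j$. It has $O(M\log n)$ stages, and only $O(M\rho)$ of its terms are curves $a_{x_i}$.

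Call a decomposition of $\Sigma$ \textbf{standard} for a configuration if it consists of round curves and includes all natural curves. Fix a decomposition $P_+$ of $\Sigma^+$ that contains the first term of $\mathbf a$ and whose shadow is standard for the initial configuration.

\begin{lem}\label{L:upper}
The number $\tau(P_+,\mathbf a)$ is at most the sum of the nominal costs plus $O(M\log n)$.
\end{lem}
\begin{proof}
The natural curves cut $\Sigma$ into pairs of pants along the rods and one piece with $O(1)$ holes for each cell. In any one piece, a standard decomposition can be changed to any other in $O(1)$ moves.

Let $P$ be standard. We get from $P^p$ to $P^q$ by carrying $y$ along the chord $pq$, using one move for each pair of pants crossed. So a hop takes $O(1)$ moves and a pass takes $2m+O(1)$.

Consider a lap that removes a block $B$ from $J(K)$. After the pass, carry $y$ to the port of $B$. Arrange in $O(1)$ moves that $B$ is a pin or is enclosed by a curve, and that the new $c_1(K)$ is present. For $i=1,\dots,m-2$, one move now replaces the old $c_i(K)$ by the new $c_{i+1}(K)$. This brings $B$, and $y$ with it, into the cell at the other end of $K$. In $O(1)$ further moves we reach $p_m$. A lap that adds a block is made in the same way, with these moves reversed. Either takes $3m+O(1)$ moves.

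Closing up the tour at the end takes $O(n)$ moves.
\end{proof}

From now on fix a \emph{shortest} tour of $\mathbf a$ based at $P_+$. A \textbf{trip} is its portion between two consecutive visits. The \textbf{excess} of a stage is the number of its moves minus its nominal cost.

\begin{lem}\label{L:trip}
Suppose a trip from $p$ to $q\ne p$ has $\ell$ moves and starts with shadow $P$. Then $P$ is within $\ell-1$ of a decomposition containing $\beta_{pq}$. In particular, at most $\ell-1$ curves of $P$ intersect the chord $pq$.
\end{lem}
\begin{proof}
Forget $p$, and identify the resulting sphere with $\Sigma$ by sliding $y$ down the meridian to $p$. The start $P^p$ of the trip becomes $P$, and $a_q$ becomes $\beta_{pq}$. The move that removes $a_p$ has $\{p\}$ as a part, so it collapses.
\end{proof}

Call a trip from $p$ to $q$ \textbf{regular} if the following hold:
\begin{itemize}
\item it belongs to a pass, and neither $p$ nor $q$ is an end of the rod;
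\item it has exactly two moves, and they do not change the shadow;
\item in the dual tree of the shadow, $p$ and $q$ are attached to the two ends of an edge on the path from $p_0$ to $p_m$.
\end{itemize}
The curve dual to this edge is the \textbf{curve of the trip}. By Lemma~\ref{L:trip}, it is the only curve of the shadow that intersects the chord $pq$.

The next lemma is the main estimate.

\begin{lem}\label{L:pass}
A pass along $K$ has at least $2m-2$ moves visible to $K\cup\{y\}$, and a lap has at least $3m-3$. In a pass of excess $e$, all but at most $4e+4$ trips are regular.
\end{lem}
\begin{proof}
By symmetry we may assume that the pass runs from $p_0$ to $p_m$. Forget all punctures outside $K\cup\{y\}$ and consider the dual tree. Its \textbf{spine} is the path from $p_0$ to $p_m$, and its \textbf{stem} is the path from $y$ to the spine. The subtrees hanging from these paths are the \textbf{spine branches} and the \textbf{stem branches}; the stem is not itself a branch. The branches partition $p_1,\dots,p_{m-1}$, and each branch that is not a leaf has two \textbf{halves}.

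A visible move does one of the following:
\begin{itemize}
\item it rearranges the inside of a branch, or exchanges two adjacent points of attachment on the spine or on the stem;
\item it merges two adjacent branches of the same kind, or splits a branch into its halves;
\item it transfers a branch between the spine and the end of the stem farthest from $y$.
\end{itemize}
Call each of $p_1,\dots,p_{m-1}$ \textbf{new} until it is visited and \textbf{old} afterwards. Put
\begin{align*}
\Phi={}&\#\{\text{old leaves}\}-\#\{\text{branches containing an old leaf}\}\\
&+\#\{\text{stem branches containing a new leaf}\}.
\end{align*}
A move raises $\Phi$ by at most one, and it can do so only in these cases:
\begin{itemize}
\item[(a)] a merge on the spine, or a transfer to the stem;
\item[(b)] a merge of two stem branches, one of which has no new leaf;
\item[(c)] a split of a stem branch both of whose halves have a new leaf.
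\end{itemize}
At the visit to $p_i$, for $0<i<m$, the leaf $p_i$ is a stem branch by itself, and declaring it old lowers $\Phi$ by one. Initially $\Phi=0$. At the end there are no stem branches, and $\Phi=m-1-s$, where $s\le m-1$ is the number of spine branches. So at least $2m-2-s$ moves raise $\Phi$.

Say that $y$ is \textbf{blocked} if there is a stem branch, and the one nearest $y$ either is entirely old or has an entirely old half. For $0<i<m$, the trip from $p_i$ to $p_{i+1}$ begins with $y$ blocked. It ends with $y$ unblocked, just before $p_{i+1}$ is declared old. Choose an unblocking move in each of these $m-1$ trips. No move of type (a), (b) or (c) unblocks $y$. Hence the pass has at least
\begin{equation}\label{E:pass}
(2m-2-s)+(m-1)=3m-3-s\ \ge\ 2m-2
\end{equation}
visible moves.

At the end of the pass there are $s+1$ vertices between $y$ and $p_0$, and a move changes this number by at most one. A return to $p_0$ therefore takes at least $s$ more visible moves. This proves the bound for a lap.

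Now let the pass have excess $e$. Apart from the chosen moves and those raising $\Phi$, it has at most $e+s-(m-1)$ moves, by the count in \eqref{E:pass}. The number of spine branches containing an old leaf grows from $0$ to $s$. It grows by one at a time, and only at a split on the spine or a transfer to the spine. Neither of these raises $\Phi$, so at least $m-1-e$ chosen moves increase that number. Such a move unblocks $y$, so it must transfer the only stem branch to the spine.

Thus, for at least $m-2-e$ indices $i\in\{1,\dots,m-2\}$, the trip from $p_i$ to $p_{i+1}$ has a moment with no stem branches. Each of these trips has at least two visible moves. Since the whole pass has $2m-2+e$ moves in $\Sigma^+$, at most $3e+2$ of these trips have more than two moves in $\Sigma^+$.

In each remaining trip the first move removes $a_{p_i}$ and the second creates $a_{p_{i+1}}$. Both have $\{y\}$ as a part, so the shadow does not change. Both are transfers, so in each the two parts other than $y$ and the visited leaf contain $p_0$ and $p_m$. Between the moves, $y$ lies on an edge of the shadow's tree joining the vertices that carry $p_i$ and $p_{i+1}$. These trips, at least $m-4e-4$ in number, are regular.
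\end{proof}

In particular every excess is nonnegative. Define the \textbf{waste} of a set of stages to be their number plus their total excess. By Lemma~\ref{L:upper},
\begin{equation}\label{E:waste}
\text{the waste of the whole tour is }O(M\log n).
\end{equation}
In a set of passes and hops of waste $w$, the irregular trips have $O(w)$ moves in all. So the shadow changes only $O(w)$ times during these stages.

In a check of $\mathcal C$, call a rod \textbf{inner} if both of its cells lie in $\mathcal C$, and \textbf{outer} if exactly one does. Divide the natural curves of an outer rod into the half near $\mathcal C$ and the far half. A curve \textbf{persists} if it belongs to the shadow throughout the check. The check is \textbf{anchored} if every outer rod has a persistent natural curve in its far half.

\begin{lem}\label{L:check}
In an anchored check of waste $w$, all but $O(w)$ of the natural curves of the inner rods and of the near halves of the outer rods persist.
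\end{lem}
\begin{proof}
Call a curve \textbf{bad} in either of the following cases:
\begin{itemize}
\item it lies in, or bounds, the four-holed sphere of a move of the shadow during the check, and belongs to the shadow just before or just after that move;
\item it belongs to the shadow at the start of an irregular trip and intersects the chord of that trip.
\end{itemize}
There are $O(w)$ bad curves, by Lemma~\ref{L:trip}.

Each end of the edge of a regular trip carries just one leaf that is not an end of a rod. So the curve of the trip, with its two adjacent pairs of pants, determines the chord. These pants change only at moves of the shadow. It follows that only $O(w)$ chords have a regular trip with a bad curve.

Hence, for all but $O(w)$ of the curves $c=c_i(K)$ in the statement, the chord $p_ip_{i+1}$ has a regular trip whose curve $\gamma$ is not bad. This $\gamma$ persists, with its adjacent pants, and it misses every other chord used in the check. We show that $\gamma=c$.

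On each outer rod choose a persistent natural curve in the far half, and take the disk it bounds away from $\mathcal C$. Let $G$ be the union of these disks and of all chords used in the check except $p_ip_{i+1}$, endpoints included. We use geodesic representatives. Then $G$ contains every puncture and has exactly two components, one on each side of $c$.

The curve $\gamma$ misses the chords of $G$ and the boundaries of the disks. It lies in none of the disks, because it separates $p_i$ from $p_{i+1}$. So both $\gamma$ and $c$ lie in the complement of $G$. That complement consists of unpunctured disks and one unpunctured annulus, and hence $\gamma=c$.
\end{proof}

\section{The proof for punctured spheres}\label{S:sphere}

We continue with the shortest tour of Section~\ref{S:con}. Let $\beta_j^*$ be the curve of $\Sigma$ around the arc from $x_0$ to $x_j$ in the \emph{southern} hemisphere. We first show that the shadow often comes close to these curves.

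\begin{lem}\label{L:anchor}
There is an absolute constant $C_0$ such that every check in a period of waste $w\le m/C_0$ is anchored.
\end{lem}
\begin{proof}
We use induction on the checks. The first has no outer rods. Let $K$ be an outer rod of a later check, and consider the most recent check in which $K$ was inner. Each slide is followed by a check in which its rod is inner, so $J(K)$ has not changed since then. By Lemma~\ref{L:check}, the shadow then contained all but $O(w)$ natural curves of $K$.

The passes and hops of the period remove $O(w)$ more of them. Consider a lap of another rod $K'$. This rod lies on one side of each natural curve of $K$. If a move removes such a curve from the shadow, two of its parts miss $K'$, so it is invisible to $K'\cup\{y\}$. By Lemma~\ref{L:pass}, the number of these moves is at most the excess of the lap.

Thus all but $O(w)$ natural curves of $K$ persist through the present check. For large $C_0$, one of them is in the far half.
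\end{proof}

\begin{lem}\label{L:south}
For every $w$ there is a number $F(w)$, independent of $n$ and $m$, with the following property. Suppose $m$ is large in terms of $w$, and a check in step 3 of an episode for $j$ is anchored and has waste at most $w$. Then the shadow $P$ at its start is within $F(w)$ of a decomposition containing $\beta_j^*$.
\end{lem}
\begin{proof}
By Lemma~\ref{L:check}, each rod at the top cell has a natural curve $c_i\in P$ with $m-i=O(w)$. These curves bound a subsurface $W$ containing $\beta_j^*$. Let $X$ consist of $x_0$, $x_j$ and the punctures $p_i,\dots,p_m$ of each of these rods. Then $|X|=O(w)$, and $X$ has one point in each hole of $W$. It suffices to bound the distance in $\PP(W)=\PP(\Sigma_X)$ from $P_X=\pi_X(P)$ to a decomposition containing $\beta_j^*$.

The chords of the check with both ends in $X$ form a connected graph on $X$. Let $pq$ be one of them. Its trip has $O(w)$ moves, and the shadow changes $O(w)$ times during the check. By Lemma~\ref{L:trip}, $P_X$ is within $O(w)$ of a decomposition containing $\beta_{pq}$. The half-twist about $\beta_{pq}$ fixes that decomposition, so it displaces $P_X$ by $O(w)$.

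The half-twists for chords $pq$ and $qr$ generate the one for $pr$. By connectedness, our half-twists generate those of all chords, and hence the mapping class group of $\Sigma_X$. Some word $h$ in them therefore carries one of our curves $\beta_{pq}$ to $\beta_j^*$. For given $w$ there are only finitely many possibilities, up to homeomorphism, for $X$, its chords and $\beta_j^*$. So the length of $h$, and with it $d(P_X,hP_X)$, is bounded in terms of $w$. Finally, $hP_X$ is within $O(w)$ of a decomposition containing $\beta_j^*$.
\end{proof}

We now add the second side. Let $\Omega$ be obtained from $\Sigma^+$ by adding punctures $z_0,\dots,z_n$ on a southern circle of latitude, with $z_i$ due south of $x_i$. Add one more puncture $u$ on the meridian between $x_0$ and $z_0$. Let $Q_0$ consist of two circles of latitude, one just north and one just south of $u$. Let $Y$ and $Z$ be the northern and southern components of $\Omega-Q_0$.

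The curves $a_p$ lie in $Y$, and filling in the southern hole of $Y$ gives $\Sigma^+$. Let $b_j\subset Z$ be the curve around the arc from $z_0$ to $z_j$ that runs south of all the $z_i$. Any two curves $b_j$ intersect.

\begin{prop}\label{P:model}
For suitable $n$ and $m$ there is $\varepsilon_0>0$ such that
\[
d(P,P')\le(1-\varepsilon_0)\,d_{Q_0}(P,P')
\]
for pairs $P,P'\in\PP_{Q_0}(\Omega)$ with $d_{Q_0}(P,P')$ arbitrarily large.
\end{prop}
\begin{proof}
Put $\rho=\lceil\eta\log n\rceil$. We choose $\eta\in(0,1)$ small, then $n$ large, then $m$ large, and finally let $M\to\infty$. Fix $P=Q_0\cup P_Y\cup P_Z$. We write $O_{n,m}(1)$ for quantities bounded independently of $M$ and $\mathbf j$.

First we choose $\mathbf j$. Consider the sequences having a subsequence of length $M/2$ whose curves $b_j$ have a tour in $Z$, based at $P_Z$, of length at most $cM\log n$. By Lemma~\ref{L:count}, their number is at most
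\[
2^M\,n^{M/2}\,C^{\,n+M/2+cM\log n}.
\]
This is less than $n^M$ when $c>0$ is a small absolute constant and $n$ is large. Choose $\mathbf j$ with no such subsequence. Let $\mathbf a=\mathbf a(\mathbf j)$ and $\tau_+=\tau(P_+,\mathbf a)$.

By \eqref{E:waste}, there is an absolute constant $C_1$ such that at least three quarters of the periods have waste at most $C_1n\log n$, and at least three quarters of the episodes have waste at most $C_1\log n$. Select $M/2$ episodes that satisfy the second bound and lie in periods satisfying the first.

Each selected episode has a check in step 3 of waste at most $C_1/\eta$. If $m\ge C_0C_1n\log n$, this check is anchored by Lemma~\ref{L:anchor}. So Lemma~\ref{L:south} applies to it, with a bound $F=F(C_1/\eta)$ that does not depend on $n$. Let $\mathbf b$ be the sequence of curves $b_j$ of the selected episodes. Forgetting the southern hole of $Y$, and using the choice of $\mathbf j$, we get
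\begin{equation}\label{E:lower}
\tau(P_Y,\mathbf a)\ge\tau_+-O_{n,m}(1),\qquad \tau(P_Z,\mathbf b)\ge cM\log n.
\end{equation}

Next we build one tour in $\Omega$ that visits both sequences. Collapsing each meridian segment $x_iz_i$ to $x_i$ identifies the complement of these segments with $\Sigma^+$. Adding the curves around the segments, and the curve around $uz_0$, gives a simplicial map $\delta:\PP(\Sigma^+)\to\PP(\Omega)$. Apply $\delta$ to our shortest tour, and join its base point to $P$ at cost $O_{n,m}(1)$. We insert detours as follows.

If $p$ is not a pin, a visit to $a_p$ remains a visit to $a_p$. A visit to $a_{x_i}$ becomes a decomposition containing the curve around the meridian from $y$ to $z_i$. With $O(1)$ moves inside this curve we produce $a_{x_i}$ and return. These detours cost $O(M\rho)$ in all.

At the start of the chosen check in a selected episode, the tour in $\Sigma^+$ is at a decomposition $\bar P^p$, where $p$ is not a pin. Take the path from $\bar P$ given by Lemma~\ref{L:south}, apply the map $(\cdot)^p$, and then apply $\delta$. In at most $F$ moves we reach a decomposition containing the curve around the arc $x_0z_0z_jx_j$. Inside this curve are five punctures in a fixed position, and $O(1)$ more moves produce $b_j$. We then retrace our steps.

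We have found a tour of an interleaving of $\mathbf a$ and $\mathbf b$, of length at most
\begin{equation}\label{E:upper}
\tau_++C_2M(\eta\log n+1)+MF+O_{n,m}(1),
\end{equation}
where $C_2$ is absolute. Take $\eta\le c/(2C_2)$, and then $n$ so large that $\frac c2\log n\ge C_2+F+1$.

By Lemma~\ref{L:twist}, there are products $f$ and $g$ of powers of twists along $\mathbf a$ and $\mathbf b$ such that $P'=fgP$ satisfies
\[
d_{Q_0}(P,P')=\tau(P_Y,\mathbf a)+\tau(P_Z,\mathbf b).
\]
Twists in $Y$ commute with twists in $Z$, so $fg$ is also a product along the interleaved sequence. By the same lemma, $d(P,P')$ is at most \eqref{E:upper}. Together with \eqref{E:lower}, this gives
\[
d_{Q_0}(P,P')-d(P,P')\ \ge\ M-O_{n,m}(1).
\]
The sequences $\mathbf a$ and $\mathbf b$ have $O_{n,m}(1)\cdot M$ terms from a fixed finite set of curves. Hence $d_{Q_0}(P,P')\le O_{n,m}(1)\cdot M$, and the proposition follows.
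\end{proof}

Fix these values of $n$ and $m$ for the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{T:sphere}]
Let $Y'$ and $Z'$ be the two large components. If $N$ is large, they contain copies of $Y$ and $Z$ in which the curves of $Q_0$ are the boundary curves of $Y'$ and $Z'$ that face each other. If these two curves are distinct, we extend the copies to an embedding of $\Omega$, letting the hole $u$ enclose all punctures between them. If they coincide, we get an embedding of $\Omega$ with $u$ filled in. In both cases a path in $\PP(\Omega)$ gives a path in $\PP(S)$ that is no longer.

Take the pairs from Proposition~\ref{P:model}. Complete their restrictions to $Y\cup Z$ by one fixed multicurve containing $Q\cup\partial Y\cup\partial Z$. This completion may differ from the one used to embed $\PP(\Omega)$, but only by a fixed number of moves outside $Y\cup Z$. So the distance in $\PP(S)$ exceeds that in $\PP(\Omega)$ by at most a constant.

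Each move in $\PP_Q(S)$ takes place in a single component of $S-Q$. The forgetful maps $\PP(Y')\to\PP(Y)$ and $\PP(Z')\to\PP(Z)$ therefore show that $d_Q=d_{Q_0}$ on these pairs. The theorem follows with $\varepsilon=\varepsilon_0/2$.
\end{proof}

\section{The general case}\label{S:gen}

In positive genus we cannot forget the complement of a subsurface. Instead we surround the planar example by so many pairs of pants that a short path cannot get past them.

\begin{proof}[Proof of Theorem~\ref{T:general}]
Fill in $u$, so that $Y$ and $Z$ are glued along one curve $\alpha$. By Proposition~\ref{P:model}, we can fix two decompositions $P,P'$ of $Y\cup Z$, both containing $\alpha$, with
\[
d(P,P')<\ell:=d_\alpha(P,P').
\]
To each hole of $Y$ other than $\alpha$, attach a complete binary tree of pairs of pants of depth $\ell$. Call the resulting planar surface $\widehat Y$, and define $\widehat Z$ in the same way.

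Let $\alpha$ also denote the given curve of $Q$. For large $N$ we can embed $\widehat Y$ and $\widehat Z$ in $S-Q$, with disjoint interiors, on the two sides of $\alpha$. To see this, cut the adjacent components along nonseparating curves until they are planar; they then have many holes. If the two components coincide, cut once more to separate the two copies of $\alpha$, leaving many holes with each. Finally, enclose any surplus holes on each side by a single curve.

Complete $P$ and $P'$ to decompositions of $S$ by a common multicurve $Q_1$ that contains $Q$ and the boundary curves of all the added pants. Their distance in $\PP(S)$ is less than $\ell$.

Suppose they were joined in $\PP_Q(S)$ by a path of length less than $\ell$. Let $Q_2\subset Q_1$ consist of the curves that the path never removes. It contains $\alpha$ and omits fewer than $\ell$ curves of $Q_1$. Hence the components $Y'$ and $Z'$ of $S-Q_2$ containing $Y$ and $Z$ lie inside $\widehat Y$ and $\widehat Z$. In particular they are planar and distinct.

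The path lies in $\PP_{Q_2}(S)$. The forgetful maps $\PP(Y')\to\PP(Y)$ and $\PP(Z')\to\PP(Z)$ send it to a path from $P$ to $P'$ that keeps $\alpha$ and has length less than $\ell$. This contradicts the definition of $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:all}]
Let $N$ be as in Theorem~\ref{T:general}, and let $S$ have complexity at least $2N+1$. A totally geodesic stratum is isometrically embedded. If $S$ has positive genus, apply Theorem~\ref{T:general} to a nonseparating curve, whose complement is connected. If $S$ is a sphere, apply it to a curve with complexity at least $N$ on both sides, and use Proposition~\ref{P:one} for the last assertion.
\end{proof}

\end{document}
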